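# An $l$-adic Jacquet–Langlands transfer and torsion in every degree of the cohomology of a simple unitary Shimura variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Shimura variety of Kottwitz–Harris–Taylor type with good reduction at one place above $l$. We embed holomorphic automorphic forms of an inner form split at $l$ into its cohomology modulo $l^k$, in a prescribed degree, Hecke equivariantly and uniformly in the level away from $l$. This applies to theta series which have no classical Jacquet–Langlands transfer. We obtain varieties whose rational cohomology outside the middle degree is that of projective space, but which have torsion of arbitrarily large exponent and polynomially growing rank in every possible degree.

## Introduction

Let $F=EF^+$ be a CM field, with $E$ imaginary quadratic and $F^+$ totally real of degree $g$. Let $B$ be a central division algebra over $F$ of degree $d\ge3$ with an involution of the second kind. Let $G/\mathbb Q$ be an associated group of similitudes, of signature $(1,d-1)$ at one real place $\tau$ and definite at the others. The components of the corresponding Kottwitz–Harris–Taylor varieties are compact quotients $X_\Gamma$ of the complex $(d-1)$-ball by congruence subgroups of the derived group $G^1$.

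Much is known about where torsion cannot occur in $H^\bullet(X_\Gamma,\mathbb Z)$, cf. [LS, CS, Bo4]. Constructions are scarcer. Some torsion is inflated from finite congruence quotients, cf. [EG, §3.4]. Boyer [Bo1, Bo2, Bo3] obtains torsion classes from automorphic representations of $G$ itself and deduces automorphic congruences from them.

But $G$ has few non-tempered representations. When $d$ is prime, Clozel [Cl] proved that $X_\Gamma$ has the rational cohomology of $\mathbb P^{d-1}$ outside the middle degree. By contrast, for unitary groups of hermitian forms, theta series give holomorphic forms of every degree [Kz, BW, An].

Our first aim is to show that these missing theta series exist as torsion classes. Throughout we fix a prime $l$ such that

**(H)** $l>d$, $l$ splits completely in $F$, and $B$ is split at some place $v\mid l$.

**Theorem** (cf. 2.4.2). *Suppose that $d$ is prime and that $B$ ramifies only above $l$. There is $c>0$ with the following property. For every $k\ge1$ there is a congruence subgroup $\Gamma$ such that, for $1\le i\le d-2$ and every large prime $q$ that splits completely in $F$,*
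$$(\mathbb Z/l^k)^{m}\subset H^{i+1}(X_{\Gamma(q^2)},\mathbb Z)\qquad\text{for some } m\ge c\,q^{\,g\,i(2d-i)} .$$
*This subgroup injects into the cohomology of every congruence cover of level prime to $v$.*

By Poincaré duality there is then such torsion in all the degrees $2,\dots,2d-3$ where torsion is possible. Its rank is at least a positive power of the volume, which is of order $q^{2g(d^2-1)}$.

Our second aim is the transfer behind this result. It needs nothing beyond (H). Put $W=W(\overline{\mathbb F}_l)$.

**Theorem** (cf. 2.3.2). *There is an inner form $G'$ of $G^1$ which is split at $l$, agrees with $G^1$ at $\tau$ and at all primes other than $l$, and has the following property. Let $i\le d-2$. Let $M$ be the $W$-module of holomorphic automorphic forms for $G'$ of level prime to $l$ which have the weight of $i$-forms at $\tau$ and any fixed weight at the other real places. For every $k$ there is a Hecke equivariant injection*
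$$M/l^kM\hookrightarrow\big(H^i(X_\Gamma,\mathbb Z/l^k)\otimes W\big)^{t}.$$
*Here $\Gamma$ has the same level as $M$ away from $l$. As that level shrinks, $t$ and the level of $\Gamma$ at $l$ stay fixed. If $d$ is prime and $i\ge1$, one can replace $H^i(X_\Gamma,\mathbb Z/l^k)$ by $H^{i+1}(X_\Gamma,\mathbb Z)[l^k]$.*

In §3 we deduce automorphic congruences.

For the proof we change the CM type of the universal abelian scheme at the definite places. Modulo $l$, the new abelian scheme acquires an algebra of endomorphisms which is $B$ with its ramification at $l$ removed. This maps the special fibre into a Shimura variety for $G'$, and we expand automorphic forms along the image.

For Shimura varieties of dimension zero, this way of transferring forms is due to Serre [Se] and, $l$-adically, to Howe [Ho]. Correspondences between special fibres of different Shimura varieties were found by Helm [He] and developed in [TX, XZ]. Van Hoften and Sempliner [vHS] allow groups that differ at the residue characteristic. Our morphism is of this kind, but we construct it directly, because we need it on infinitesimal neighbourhoods and over $W/l^k$. Changing CM types goes back to Shimura and Deligne [De], and the theta series are those of [Kz, BW, An]. What is new is the transfer to torsion in a prescribed degree, its uniformity in the level, and the resulting existence theorem.

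We prove lower bounds only, and we do not claim that the exponent of $q$ is optimal. Our theta series give nothing when $B$ still has index $d$ away from $l$.

## 1. Reminders

### 1.1. On Fontaine–Laffaille modules

Write $W_k=W/l^k$. Let $\mathrm{MF}$ be the category of Fontaine–Laffaille modules of finite length over $W$ with weights in $[0,l-2]$. We use the following facts from [FL, FM]; see also [BM, §3].

- $\mathrm{MF}$ is abelian, and its morphisms are strict for the filtrations.
- There is an exact, fully faithful, length preserving covariant functor $T$ from $\mathrm{MF}$ to finite Galois modules over $W[1/l]$. Its essential image is stable under subquotients.
- Let $Z$ be smooth and proper over $W$, of relative dimension less than $l$, and let $i\le l-2$. Then $H^i_{\rm dR}(Z_{W_k})$ is an object of $\mathrm{MF}$ with $\mathrm{Fil}^i=H^0(Z_{W_k},\Omega^i)$. Its image under $T$ is $H^i(Z_{\bar\eta},\mathbb Z/l^k)$, functorially in $Z$ and $k$.

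**1.1.1. Lemma.** *For $D\in\mathrm{MF}$ there is an isomorphism of $W$-modules $D\simeq T(D)\otimes W$ which commutes with $\mathrm{End}(D)$.*

*Proof.* Let $R\subset \mathrm{End}\,T(D)$ be the finite ring generated by the Galois group, let $\mathfrak r$ be its radical, and put $R_W=R\otimes_{\mathbb Z_l}W$. Every finite $R$-module is a subquotient of a power of $T(D)$. So $T^{-1}$ is an exact functor on finite $R$-modules. It is therefore $P\otimes_R-$ for a right $R_W$-module $P$ which is flat over $R$. It suffices to show that $P\simeq R_W$.

The radical of $R_W$ is $\mathfrak rR_W$, and
$$\mathrm{Tor}_1^{R_W}(P,R_W/\mathfrak rR_W)=\mathrm{Tor}_1^R(P,R/\mathfrak r)=0 .$$
So $P$ is projective and is determined by $P/P\mathfrak r$. We are reduced to comparing $D_0$ and $T(D_0)\otimes W$ as modules over $\mathrm{End}(D_0)\otimes\overline{\mathbb F}_l$, for $D_0$ simple. They have the same dimension and both are free. For $D_0$, freeness holds because the Frobenius structure permutes transitively the eigenspaces of the finite field $\mathrm{End}(D_0)$. ∎

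### 1.2. Geometry of simple unitary Shimura varieties

Let $V=B$ be the skew-hermitian $B$-module defining $G$. Let $u$ be the place of $E$ below $v$, and let $\Sigma$ be the set of the other places of $F$ above $u$. Fix an isomorphism $\overline{W[1/l]}\simeq\mathbb C$ under which $v$ corresponds to the embedding of $F$ as reflex field. Places of $F$ above $l$ are then identified with complex embeddings. Put
$$\mathbf G=G^1(\mathbb A_f^l)\times\prod_{w\in\Sigma}\mathrm{SL}_1(B_w^{\rm op}).$$

When the level is maximal at $v$ and on the similitude factor at $l$, the Shimura variety has a smooth projective model over $\mathcal O_v=\mathbb Z_l$ [HT, III.4]. The construction uses no condition on $B$ at the other places.

Let $S$ be a connected component of the limit of these models over $W$. By strong approximation, $\mathbf G$ acts on $S$. For $K\subset\mathbf G$ compact open and small enough, $S_K=S/K$ is smooth and projective over $W$ with geometrically connected fibres, and
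$$S_K(\mathbb C)=X_\Gamma,\qquad \Gamma=G^1(\mathbb Q)\cap \big(K\times\mathrm{SL}_d(\mathcal O_v)\big).$$

The universal abelian scheme $A$ over $S$ has commuting actions of $B$ and $\mathbf G$ up to isogeny, with the following properties [HT, III.4].

- For $w\in\Sigma$, the group $A[w^\infty]$ is étale. The Tate modules $V_wA$, and $V_pA$ for $p\ne l$, are the constant sheaves $V_w$ and $V\otimes\mathbb Q_p$, with their natural action of $\mathbf G$.
- $A[v^\infty]\simeq\mathcal G^d$, where $\mathcal G$ is a $\mathbf G$-equivariant $l$-divisible group of dimension $1$ and height $d$. It is generically ordinary on the special fibre and is the universal deformation at every closed point of that fibre. So Kodaira–Spencer gives $\Omega^1_{S}\simeq\omega_{\mathcal G}\otimes\omega_{\mathcal G^\vee}$ over each $W_k$.

If $d$ is prime, Clozel's theorem [Cl, Thm 3.4] quoted in the introduction gives, for $0<i<d-1$,
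$$H^0(S_K(\mathbb C),\Omega^i)=0\quad\text{for all }K. \tag{$\mathrm C_i$}$$

**1.2.1. Notation.** Let $\mathcal H^i(K,k)$ be the image of $H^i(S_K(\mathbb C),\mathbb Z/l^k)$ in the direct limit over all levels in $\mathbf G$. Let $\mathcal T^{i+1}(K,k)$ be the image of $H^{i+1}(S_K(\mathbb C),\mathbb Z)[l^k]$ in the corresponding limit. The Hecke algebra of $K$ acts on both.

**1.2.2. Proposition.** *For $i\le d-2$ there is a Hecke equivariant injection*
$$H^0(S_{K,W_k},\Omega^i)\hookrightarrow \mathcal H^i(K,k)\otimes W .$$
*If $(\mathrm C_i)$ holds, there is also one into $\mathcal T^{i+1}(K,k)\otimes W$.*

*Proof.* Let $D\in\mathrm{MF}$ be the image of $H^i_{\rm dR}(S_{K,W_k})$ at a sufficiently deep level, so that $T(D)=\mathcal H^i(K,k)$. Pull-back by étale covers is injective on differential forms, so $H^0(S_{K,W_k},\Omega^i)$ injects into $D$. In the direct limit, a Hecke operator is a sum of pull-backs by elements of $\mathbf G$. It preserves $T(D)$, so it is an endomorphism of $D$. Now apply 1.1.1.

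For the second assertion, let $Q_K$ be the cokernel of $H^i_{\rm dR}(S_{K,W_{k'}})\to H^i_{\rm dR}(S_{K,W_k})$ for $k'$ large. The Bockstein sequence gives $T(Q_K)=H^{i+1}(S_K(\mathbb C),\mathbb Z)[l^k]$.

By formal functions and $(\mathrm C_i)$, we have $\varprojlim_{k'}H^0(S_{K,W_{k'}},\Omega^i)=0$. These modules have finite length, so the map from level $k'$ to level $k$ vanishes on $\mathrm{Fil}^i$ for large $k'$. By strictness, $H^0(S_{K,W_k},\Omega^i)$ injects into $Q_K$. This holds at every level, and we conclude as before. ∎

## 2. Torsion in the cohomology

### 2.1. A twist of the universal abelian scheme

By weak approximation, choose a totally real extension $L^+/F^+$ of degree $d$ such that the CM field $L=L^+F$ has local degree $d$ over $F$ wherever $B$ ramifies, and is inert over $F$ at every place above $l$. Then $L$ embeds in $B$. After an isogeny we may assume that $\mathcal O_L$ acts on $A$; the properties listed in §1.2 are unchanged.

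For each $w\in\Sigma$, choose a set $\Phi_w$ of $r_w$ embeddings of $L$ above $w$. The integer $r_w\in[0,d-1]$ will be fixed in §2.2.

The next lemma is standard; compare [FC, V.6].

**2.1.1. Lemma.** *Let $W'$ be the ring of integers of a finite extension of $W[1/l]$, and let $Z$ be a connected smooth $W'$-scheme. Let $A'$ be a polarized abelian scheme over $Z[1/l]$ with a level $4$ structure. If $A'[p^\infty]$ extends to a $p$-divisible group over $Z$ for every prime $p$, then $A'$ extends to $Z$.*

*Proof.* Let $Z'$ be the normalized closure of the graph of the map from $Z[1/l]$ to the moduli scheme of polarized abelian varieties. By the valuative criterion and the criterion of Néron–Ogg–Shafarevich, the birational map $Z'\to Z$ is proper.

By Tate's theorem [Ta, Thm 4], the $l$-divisible group of the abelian scheme over $Z'$ is pulled back from $Z$. So the Hodge line bundle is trivial on the fibres of $Z'\to Z$ in characteristic $l$. It is ample on the moduli scheme, so these fibres are finite. Zariski's main theorem gives $Z'=Z$. ∎

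**2.1.2. Proposition.** *For some $W'$ as above there is a polarized abelian scheme $A'$ over $S_{W'}$ with an action of $\mathcal O_L$, on which the Rosati involution is complex conjugation, and with an action of $\mathbf G$ up to isogeny preserving these structures. There are $\mathcal O_L$-linear, $\mathbf G$-equivariant isomorphisms*
$$T_pA'\simeq T_pA\ \ (p\ne l),\qquad A'[v^\infty]\simeq A[v^\infty],\qquad A'[w^\infty]\simeq T_wA\otimes_{\mathcal O_{L_w}}H_w\ \ (w\in\Sigma).$$
*Here $H_w$ is an $l$-divisible group over $W'$ of height $d$ and dimension $r_w$, with an action of $\mathcal O_{L_w}$.*

*Proof. Construction over $\mathbb C$.* Take the polarization form of $V$ and keep only the components which pair complex conjugate eigenspaces of $L$. This is a rational operation, and it gives a $G^1$-invariant polarization $\psi$ compatible with $L$.

Write $V_{\mathbb R}=\bigoplus_\sigma V_\sigma$, with $\sigma$ running over the real places of $L^+$. At the places below $\bigcup\Phi_w$, the complex structure does not depend on the point of the ball. Change its sign there. The result is a $G^1(\mathbb Q)$-equivariant variation of Hodge structure of type $\{(-1,0),(0,-1)\}$. It is polarized by $\psi(a\,\cdot,\cdot)$, where $a\in L^+$ is negative exactly at those places.

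For $K$ small this defines an abelian scheme $A'$ over $S_{K,\mathbb C}$ with the same local system $H_1$ as $A$. The group $\mathbf G$ acts on it as it does on $A$. Descend $A'$ to $S_K\otimes Q$, with $Q$ finite over $W[1/l]$, and let $W'$ be the ring of integers of $Q$.

*Tate modules.* For each finite place $y$ of $L$, the representations $T_yA'$ and $T_yA$ agree on the geometric fundamental group, which acts absolutely irreducibly over $L_y$. Hence
$$T_yA'=T_yA\otimes\chi_y,\qquad \chi_y:\mathrm{Gal}(\overline Q/Q)\to\mathcal O_{L_y}^\times .$$
Choose $x\in S_K(W)$ and enlarge $Q$ so that $A'_x$ is semistable. Recall that the residue field of $Q$ is algebraically closed.

- If $y\nmid l$, then $T_yA_x$ is trivial. So the scalar $\chi_y$ is unipotent, hence trivial, and $A'_x$ has good reduction.
- If $y\mid l$, it follows that $\chi_y$ is crystalline. Above $v$ and $\bar v$, the Lie algebras of $A_x$ and $A'_x$ have the same $L$-type. So $\chi_y$ has Hodge–Tate weights zero and is trivial.
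- If $y$ lies above $w\in\Sigma$, then $T_yA_x$ is trivial, so $T_yA'_x=\chi_y^{\oplus d}$. By Tate's theorem, $\chi_y$ is the Tate module of a direct factor $H_w$ of $A'_x[w^\infty]$. Its dimension is $r_w$, since the $w$-part of $\mathrm{Lie}\,A'_x$ has dimension $dr_w$. The group at $\bar w$ is isogenous to the dual of the group at $w$.

Thus every $A'[p^\infty]$ extends to $S_{K,W'}$, and 2.1.1 applies. Tate's theorem gives the stated isomorphisms.

Finally, the quasi-isogenies giving the action of $\mathbf G$ on $A'$ induce the same maps on Tate modules as those for $A$. So they are Galois invariant, and they extend to $S_{W'}$ by normality [FC, I.2.7]. ∎

### 2.2. Endomorphisms modulo $l$

A bar over a scheme denotes its fibre over $\overline{\mathbb F}_l$. Let $B'$ be the algebra of $F$-linear endomorphisms of $\overline{A'}$ over $\overline S$, up to isogeny.

**2.2.1. Proposition.** *The algebra $B'$ is central simple of degree $d$ over $F$ and commutes with $\mathbf G$. For $p\ne l$ we have $B'\otimes\mathbb Q_p=B\otimes\mathbb Q_p$ inside $\mathrm{End}(V\otimes\mathbb Q_p)$. The $r_w$ can be chosen so that $B'$ is split at every place above $l$.*

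*Proof. Away from $l$.* The $F$-linear commutant of the geometric monodromy on $V\otimes\mathbb Q_p$ is $B\otimes\mathbb Q_p$, at every level $K$. So $B'\otimes\mathbb Q_p\subset B\otimes\mathbb Q_p$.

Descend $\overline S_K$, a point $x$ on it, the $B$-action on $\overline A$ and the $L$-action on $\overline{A'}$ to a finite field. The Frobenius operators of $\overline A_x$ and $\overline{A'}_x$ normalize the geometric monodromy in the same way. So they differ by a scalar $\pi\in(L\otimes\mathbb Q_p)^\times$.

Their determinants over $L$ are Weil numbers in $L$ of the same weight. Hence $\eta=\pi^d$ lies in $L$, is a unit outside $l$, and has all its complex absolute values equal to $1$. There is only one place of $L$ above each $l$-adic place of $F$, so $\eta^d/N_{L/F}(\eta)$ is a unit everywhere. By Kronecker's theorem it is a root of unity.

After enlarging the finite field we therefore have $\pi\in F$. Then $B\otimes\mathbb Q_p$ commutes with the arithmetic monodromy of $\overline{A'}$. Zarhin's theorem [Za] states that, for an abelian variety over a finitely generated field of odd characteristic $l$, the algebra $\mathrm{End}\otimes\mathbb Q_p$ is the commutant of the Galois group on $V_p$. Apply it at the generic point of $\overline S_K$, from which endomorphisms extend by normality. This gives $B'\otimes\mathbb Q_p=B\otimes\mathbb Q_p$, and the first assertions follow.

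*At $v$.* At an ordinary point, the Serre–Tate parameters of $\mathcal G$ are independent over $\mathbb Z_l$. So $\mathrm{End}(\overline{\mathcal G})=\mathbb Z_l$, and $B'_v$ embeds in $\mathrm{End}^0(\overline{\mathcal G}^d)=M_d(\mathbb Q_l)$. The dimensions agree, so they are equal.

*At $w\in\Sigma$.* The group $\overline H_w$ has an action of a field whose degree is its height, so it is isoclinic of slope $r_w/d$. Thus $D_w=\mathrm{End}^0(\overline H_w)$ is central simple of degree $d$, with invariant $\pm r_w/d$; the sign is a fixed convention.

The monodromy of $V_wA$ on $\overline S_K$ is open in $\mathrm{SL}_1(B_w^{\rm op})$, so it spans $B_w^{\rm op}$. Hence $B'_w$ lies in the centralizer of $B_w^{\rm op}$ in
$$\mathrm{End}^0(T_wA\otimes\overline H_w)\simeq M_d(D_w),$$
the endomorphisms being taken over $\overline S$. This centralizer has degree $d$, so it equals $B'_w$. Its invariant is $\pm r_w/d+\mathrm{inv}(B_w)$, which vanishes for a unique $r_w\in[0,d-1]$.

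The Rosati involution deals with the places above $\bar u$. ∎

Fix these $r_w$. Over $\overline S$ the group $\overline{A'}[w^\infty]$ is constant. So, by Morita equivalence, $\overline{A'}$ is isogenous to an abelian scheme $\overline{\mathcal A}$ with a prime-to-$l$ polarization and an action of an order of $B'$ maximal at $l$, such that
$$\overline{\mathcal A}[u^\infty]=\Big(\overline{\mathcal G}\times\prod_{w\in\Sigma}\mathbb H_w\Big)^d,\qquad \overline{\mathcal A}[\bar u^\infty]=\overline{\mathcal A}[u^\infty]^\vee. \tag{2.2.2}$$
Here $\mathbb H_w$ is a constant group of height $d$ and dimension $r_w$. The group $\mathbf G$ acts on $\mathbb H_w$ through a continuous homomorphism from $\mathrm{SL}_1(B_w^{\rm op})$ to its group of quasi-isogenies.

### 2.3. The transfer

The prime-to-$l$ Tate module of $\overline{\mathcal A}$ is the constant skew-hermitian $B'$-module $V\otimes\mathbb A_f^l$. Its special unitary group contains $G^1(\mathbb A_f^l)$, hence equals it by dimension. So $\overline{\mathcal A}$ defines a $G^1(\mathbb A_f^l)$-equivariant morphism from $\overline S$ to a PEL moduli space for $B'$ over $W$, of infinite level prime to $l$. This space has good reduction [Ko, §5].

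Let $S'$ be the connected component containing the image. By smoothness it has complex points. The homology of one of them defines a special unitary group $G'/\mathbb Q$ with
$$G'(\mathbb A_f^l)=G^1(\mathbb A_f^l),\qquad G'(\mathbb Q_l)=\mathrm{SL}_d(\mathbb Q_l)^g .$$
Its signature is $(1,d-1)$ at $v$ and $(r_w,d-r_w)$ at $w\in\Sigma$.

For $K^l$ small, $S'_{K^l}(\mathbb C)=\Gamma'\backslash\mathcal D$, where $\mathcal D$ is the hermitian domain of $G'$ and $\Gamma'$ has level $K^l\times\mathrm{SL}_d(\mathbb Z_l)^g$. By [La, 6.4.1.2 and 7.2.4.1], the special fibre is connected and is open in a projective variety, its minimal compactification. The boundary is empty or has codimension $g(d-1)\ge2$.

For $y\mid l$, let $\omega_y$ be the Morita factor of the $y$-part of the Hodge bundle on $S'$. The ranks of $\omega_v,\omega_{\bar v},\omega_w,\omega_{\bar w}$ are $1,\ d-1,\ r_w,\ d-r_w$. Let $\kappa$ be an algebraic representation of $\prod_{w\in\Sigma}\mathrm{GL}_{r_w}\times\mathrm{GL}_{d-r_w}$ on a finite free $W$-module. It defines a bundle $\omega^\kappa$ built from the $\omega_w$ and $\omega_{\bar w}$. Put
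$$M^i_\kappa(K^l)=H^0\big(S'_{K^l},\ \textstyle\bigwedge^i(\omega_v\otimes\omega_{\bar v})\otimes\omega^\kappa\big).$$
By Koecher's principle, $M^i_\kappa(K^l)\otimes\mathbb C$ is the finite-dimensional space of holomorphic automorphic forms of this weight for $\Gamma'$. The module $M^i_\kappa(K^l)$ is torsion free and $l$-adically separated, so it is free of finite rank.

The uniformity in the level will come from the following estimate.

**2.3.1. Lemma.** *Let $Y$ be a smooth open subset of an integral projective variety $Y^*$ over an algebraically closed field, with complement of codimension at least $2$. Let $y\in Y$ be a closed point and $\mathcal V$ a vector bundle on $Y$. There is an integer $b$ such that, for every connected finite étale cover $Y'\to Y$, a section of $\mathcal V$ on $Y'$ vanishing to order at least $b$ at all points above $y$ is zero.*

*Proof.* Fix a projective embedding of $Y^*$. Since $\mathcal V$ embeds in a sum of copies of some $\mathcal O(a)$, we may assume $\mathcal V=\mathcal O(a)$.

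Suppose the cover has degree $n$ and the section is non-zero. Its norm is a non-zero section of $\mathcal O(an)$ on $Y$, vanishing to order at least $bn$ at $y$. A general one-dimensional linear section through $y$ avoids $Y^*\setminus Y$ and meets the zero locus properly. Hence $bn\le an\deg Y^*$. So any $b>a\deg Y^*$ works. ∎

**2.3.2. Theorem.** *Fix $i\le d-2$, a weight $\kappa$ and a small level $K_0^l$. There are an integer $t$ and, for each $k$, a compact open subgroup $K_\Sigma\subset\prod_{w\in\Sigma}\mathrm{SL}_1(B_w^{\rm op})$ with the following property. For every open $K^l\subset K_0^l$, and $K=K^lK_\Sigma$, there are injections*
$$M^i_\kappa(K^l)/l^k\hookrightarrow H^0(S_{K,W_k},\Omega^i)^t\hookrightarrow\big(\mathcal H^i(K,k)\otimes W\big)^t$$
*commuting with the Hecke algebra of $K^l$. If $(\mathrm C_i)$ holds, one can replace $\mathcal H^i(K,k)$ by $\mathcal T^{i+1}(K,k)$. Any smaller $K_\Sigma$ also works.*

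*Proof.* By 1.2.2, only the first injection has to be constructed.

Let $\mathcal R=W[[t_1,\dots,t_s]]$ be the completed tensor product of the deformation rings of the $\mathbb H_w$. The Hodge bundles of the universal deformations $\mathbb H_w^{\rm univ}$ and of their duals define, through $\kappa$, a finite free $\mathcal R$-module $N$.

Apply 2.3.1 to $\overline{S'}_{K_0^l}$, to the bundle defining $M^i_\kappa$, and to a point $y$ in the image of $\overline S$. This gives an integer $b$. Put
$$\mathcal R_k=\mathcal R/\big(l^k,(t_1,\dots,t_s)^b\big).$$
Then $N\otimes\mathcal R_k$ is free over $W_k$, of a rank $t$ independent of $k$.

*The map.* The scheme $S\otimes_W\mathcal R_k$ is a nilpotent thickening of $\overline S$. In (2.2.2), lift $\overline{\mathcal G}$ to $\mathcal G$ and $\mathbb H_w$ to $\mathbb H_w^{\rm univ}$. By the Serre–Tate theorem [Ka, 1.2.1], this lifts $\overline{\mathcal A}$ with all its structures. We obtain a $G^1(\mathbb A_f^l)$-equivariant morphism
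$$f:S\otimes_W\mathcal R_k\longrightarrow S',\qquad f^*(\omega_v\otimes\omega_{\bar v})=\Omega^1_{S/W}\otimes_W\mathcal R_k,\qquad f^*\omega^\kappa=\mathcal O_S\otimes_W(N\otimes\mathcal R_k).$$

By rigidity [Ka, 1.1.3], there is $m$ such that $l^m\mathrm{End}(\mathbb H_w)$ lifts to $\mathcal R_k$. So an automorphism of $\mathbb H_w$ congruent to $1$ modulo $l^{m+k}$ lifts, and its lift acts trivially on the Hodge bundles. Choose $K_\Sigma$ acting through such automorphisms. Then $f$ and the two identifications are $K_\Sigma$-invariant. Pull-back gives a Hecke equivariant map
$$f^*:M^i_\kappa(K^l)/l^k\longrightarrow H^0(S_{K,W_k},\Omega^i)\otimes_{W_k}(N\otimes\mathcal R_k).$$

*Injectivity.* The source is free over $W_k$ and $S\otimes\mathcal R_k$ is flat over $W_k$. So it is enough to treat $k=1$.

Let $x$ be a closed point of $\overline S$. By Serre–Tate, the completed local ring of $S'$ at $f(x)$ is $\widehat{\mathcal O}_{S,x}\widehat\otimes_W\mathcal R$, and $f$ is given there by the obvious quotient. So a form modulo $l$ killed by $f^*$ vanishes to order at least $b$ at every such point $f(x)$. By equivariance, these include all the points of $\overline{S'}_{K^l}$ above $y$. By 2.3.1 the form is zero. ∎

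### 2.4. Theta series

Let $e$ be the least common multiple of the local indices of $B$ at the places not above $l$. By 2.2.1 it is the index of $B'$.

**2.4.1. Proposition.** *Let $1\le i\le d-2$ be a multiple of $e$, and take $\omega^\kappa=\bigotimes_{w\in\Sigma}(\det\omega_w)^i$. There are a level $K_0^l$ and $c>0$ such that*
$$\mathrm{rank}\,M^i_\kappa\big(K_0^l(q^2)\big)\ge c\,q^{\,g\,i(2d-i)}$$
*for every large prime $q$ that splits completely in $F$.*

*Proof. The functions.* Use a primitive idempotent of $B'$ to cut out a factor of the rational homology of the abelian scheme over $\mathcal D$. Let $U$ be the sum of $i/e$ copies of this factor. It has dimension $di$ over $F$. It carries a variation of Hodge structure with polarization $\psi$ and Hodge bundle $\omega=\bigoplus_{y\mid l}\omega_y^{\oplus i}$.

Choose a self-dual lattice $\Lambda\subset U$ such that $\Lambda\otimes\mathbb Z_l$ is stable under $\mathrm{SL}_d(\mathbb Z_l)^g$. A symplectic basis gives a period map $x\mapsto\Omega_x$ from $\mathcal D$ to Siegel space. Let $H_x$ be the positive hermitian form with imaginary part $\psi$, and put
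$$\mathsf S_x(z)={}^tz\,(\mathrm{Im}\,\Omega_x)^{-1}z,\qquad \vartheta_x(z)=\exp\big(\tfrac\pi2\mathsf S_x(z)\big)\,\theta(\Omega_x,z),$$
$$\vartheta_x^a(z)=\exp\big(-\pi H_x(z,a)-\tfrac\pi2H_x(a,a)\big)\,\vartheta_x(z+a)\qquad(a\in U_{\mathbb R}).$$
Here $\theta$ is Riemann's theta function. We use three classical formulas [BL, Ch. 3 and 8].

1. Up to a constant depending only on $a$, the function $\vartheta_x^a$ is $\exp(\frac\pi2\mathsf S_x)$ times the theta function with characteristic $a$. The latter is holomorphic in $(x,z)$.
2. $\vartheta_x^{a+\lambda}=\pm\exp\big(\pi\sqrt{-1}\,\psi(a,\lambda)\big)\vartheta_x^a$ for $\lambda\in\Lambda$, with the sign $+$ if $\lambda\in2\Lambda$.
3. For $\gamma$ in the theta group, $\vartheta^{\gamma a}_{\gamma x}(\gamma z)=\epsilon(\gamma)\det(C\Omega_x+D)^{1/2}\vartheta_x^a(z)$, with $\epsilon(\gamma)^8=1$.

*Holomorphy.* Let $\mathcal L=\omega_{\bar v}^\vee\otimes\mathbb C^i$ be the $\bar v$-part of the Lie algebra bundle. Under the real symplectic group, $\mathsf S$ changes by holomorphic functions, so $\bar\partial\mathsf S$ is invariant. The scalars of modulus one in $F\otimes_{F^+,\tau}\mathbb R$ fix $\mathcal D$ pointwise and act on $\mathcal L$ by a faithful character. Since $\bar\partial\mathsf S$ is quadratic in $z$, it vanishes on $\mathcal L$. By (1), $\vartheta^a$ is therefore holomorphic on the total space of $\mathcal L$.

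Let $\Theta_a$ be the image of its Taylor coefficient of degree $i$ under the projection
$$\mathrm{Sym}^i(\omega_{\bar v}\otimes\mathbb C^i)\longrightarrow\textstyle\bigwedge^i\omega_{\bar v}.$$

*Weight and level.* As $G'(\mathbb R)$-equivariant bundles, $\det\omega_y\simeq\det\omega_{\bar y}$. So $\omega_v^i\otimes\omega^\kappa$ is an equivariant square root of $\det\omega$. We may thus view $\Theta_a$ as a section of $\bigwedge^i(\omega_v\otimes\omega_{\bar v})\otimes\omega^\kappa$. Formula (3) becomes $\gamma^*\Theta_{\gamma a}=\epsilon(\gamma)\Theta_a$, where $\epsilon$ is now a character independent of $a$.

This character is trivial on a congruence subgroup. Indeed $G'$ lies in the unitary group of $U$ over $E$, and the adelic metaplectic cover splits continuously over a unitary group, compatibly with rational points [GR, Prop. 3.1.1]. As $\mathrm{SL}_d(\mathbb Z_l)$ is perfect, this congruence subgroup $\Gamma'$ can be taken of some level $K_0^l$ prime to $l$.

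*Non-vanishing.* Fix $x$. A coordinate of $\Theta_a(x)$ is $P(\partial_z)\vartheta_x^a(0)$, where $P\ne0$ is an $i\times i$ minor. After removing the factor $\exp(-\frac\pi2H_x(a,a))$, this is a polynomial in $\bar a$ whose coefficients are holomorphic in $a$. Its part of top degree is $P(-\pi H_x(\cdot,a))\,\vartheta_x(a)$, which is not identically zero.

By (2), $\|\Theta_a(x)\|$ is then a non-zero continuous function on the torus $U_{\mathbb R}/\Lambda$. So, for large $q$, we have $\Theta_{2\mu/q}\neq0$ for a fixed positive proportion of the $q^{2gdi}$ classes $\mu\in\Lambda/q\Lambda$.

*Independence.* Let $\gamma=1+q\xi\in\Gamma'(q)$ and $a=2\mu/q$. By (2),
$$\Theta_{\gamma a}=\exp\big(4\pi\sqrt{-1}\,\psi(\mu,\xi\mu)/q\big)\,\Theta_a .$$
So $\Theta_a$ has level $q^2$. It is an eigenvector for $\Gamma'(q)/\Gamma'(q^2)$, which is $\mathfrak{sl}_d(\mathbb F_q)^g$ by strong approximation.

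For large split $q$, the module $\Lambda/q\Lambda$ is a product of $g$ copies of $M_{d\times i}(\mathbb F_q)\times M_{i\times d}(\mathbb F_q)$, with the trace pairing. If $\mu=(x_j,y_j)_j$, then
$$\psi(\mu,\xi\mu)\equiv\pm2\sum_j\mathrm{tr}(\xi_jx_jy_j)\pmod q .$$
So the eigencharacter determines each $x_jy_j$ modulo scalar matrices.

Discard the proportion $O(1/q)$ of the $\mu$ for which some $x_j$ or $y_j$ has rank less than $i$. A class modulo scalars contains at most $d$ singular matrices. The factorizations $xy$ of a matrix of rank $i$ form one orbit under $\mathrm{GL}_i(\mathbb F_q)$. So each character comes from at most $(dq^{i^2})^g$ of the remaining $\mu$. We thus obtain at least $c\,q^{2gdi-gi^2}$ non-zero forms with distinct eigencharacters. ∎

**2.4.2. Theorem.** *There are a level $K_0^l$, a constant $c>0$ and, for each $k$, a level $K_\Sigma$ with the following property. Let $1\le i\le d-2$ be a multiple of $e$, let $q$ be a large prime that splits completely in $F$, and put $K=K_0^l(q^2)K_\Sigma$. Then $\mathcal H^i(K,k)$ contains $(\mathbb Z/l^k)^m$ for some*
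$$m\ge c\,q^{\,g\,i(2d-i)}.$$
*If $(\mathrm C_i)$ holds, so does $\mathcal T^{i+1}(K,k)$.*

*Proof.* If $T$ is a finite $\mathbb Z/l^k$-module and $W_k^n$ embeds in $(T\otimes W)^t$, then $T$ has at least $n/t$ cyclic factors of order $l^k$. Apply this to 2.3.2 and 2.4.1, choosing levels that work for the finitely many $i$. ∎

When $d$ is prime and $B$ ramifies only above $l$, we have $e=1$ and every $(\mathrm C_i)$ holds. A free $\mathbb Z/l^k$-submodule of $\mathcal T^{i+1}(K,k)$ lifts to $H^{i+1}(S_K(\mathbb C),\mathbb Z)[l^k]$. This proves the first theorem of the introduction.

*Remark.* The same lower bound holds for $h^0(\overline S_K,\Omega^i)$. So in this case all the Hodge numbers $h^{i,0}$ with $0<i<d-1$ jump from zero at a place of good reduction.

## 3. Automorphic congruences

### 3.1. Hecke algebras

Fix $i\le d-2$ satisfying $(\mathrm C_i)$. Consider the places $x\nmid l$ of $F$ lying over primes that split in $E$, at which $B$ is split and the level is maximal. Let $\mathbb T^1$ be the tensor product over $\mathbb Z_l$ of the spherical Hecke algebras of $\mathrm{SL}_d(F_x)$, with one such $x$ taken from each conjugate pair. Let $\theta:\mathbb T^1\to\overline W$ be the system of eigenvalues of an eigenform in $M^i_\kappa(K^l)\otimes\mathbb C$, where $\overline W$ is the ring of integers of $\overline{W[1/l]}$.

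**3.1.1. Corollary.** *For every $k$ there is $K_\Sigma$ such that $\theta\bmod l^k$ factors through the image of $\mathbb T^1$ in the endomorphisms of $H^{i+1}(S_{K^lK_\Sigma}(\mathbb C),\mathbb Z)[l^k]$.*

*Proof.* By 2.3.2, an operator which kills this group kills $M^i_\kappa(K^l)/l^k$. So its eigenvalues on $M^i_\kappa(K^l)$ are divisible by $l^k$. ∎

No condition at $l$ is imposed beyond being unramified there. In particular the eigenform need not have a classical transfer to $G^1$. The torsion of degree $i+1$ nevertheless records its eigenvalues to arbitrary $l$-adic precision, at a fixed level away from $l$.

### 3.2. Torsion and weak congruences

Suppose also, as in [Bo2], that each $B_x$ is split or a division algebra, and that $G$ is quasi-split at the primes which do not split in $E$. For a level $I$ of $G$, let $\mathrm{Spl}(I)$ be the set of places $x$ as in §3.1, and let $\mathbb T_I\supset\mathbb T^1$ be the unramified Hecke algebra.

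Boyer proves the following [Bo2, main theorem]; see also [Bo1]. Let $\mathfrak m\subset\mathbb T_I$ be a maximal ideal, and let $j$ be maximal such that $H^{d-1-j}(X_I,\overline{\mathbb Z}_l)_{\mathfrak m}$ has torsion. Then for each $x\in\mathrm{Spl}(I)$ there is a cohomological automorphic representation $\Pi(x)$ of $G$ such that:

- at the other places of $\mathrm{Spl}(I)$ it is unramified, with Satake parameters modulo $l$ given by $\mathfrak m$;
- $\Pi(x)_x\simeq\mathrm{St}_{j+2}(\chi_0)\times\chi_1\times\dots\times\chi_{d-j-2}$, with unramified characters $\chi_0,\dots,\chi_{d-j-2}$.

**3.2.1. Corollary.** *There are a level $I$ and an integer $s\ge d-i$ with the following property. For each $x\in\mathrm{Spl}(I)$, some cohomological automorphic representation of $G$ has a Steinberg factor $\mathrm{St}_s$ at $x$ and has $\mathbb T^1$-eigenvalues congruent to $\theta$ at the other places of $\mathrm{Spl}(I)$.*

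*Proof.* Take $K$ as in 2.3.2 with $k=1$, and choose $I$, maximal at $v$, so that a component of $X_I$ covers $S_K$. By the definition of $\mathcal T^{i+1}(K,1)$, the reduction of $\theta$ lies in the support of the torsion of $H^{i+1}(X_I,\mathbb Z_l)$. Choose a maximal ideal $\mathfrak m$ of $\mathbb T_I$ above it in that support. Then $j\ge d-2-i$, and we take $s=j+2$. ∎

### 3.3. Synthesis

Take $l=7$, $d=5$ and $F=\mathbb Q(\sqrt{-3},\sqrt2)$, in which $7$ splits completely. Let $B$ have invariants $r/5$ and $-r/5$ at one conjugate pair of places above $7$, with $r$ prime to $5$, and be split elsewhere. A group $G$ of the required signature exists by [HT, I.7].

The fourfolds $X_\Gamma$ have the rational cohomology of $\mathbb P^4$ outside degree $4$. Fix $k$, and take $\Gamma$ as in 2.4.2. The volume of $X_{\Gamma(q^2)}$ is of order $q^{96}$. Up to a positive constant, its integral cohomology contains at least the following numbers of independent classes of order $7^k$.

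| degrees | $2$ and $7$ | $3$ and $6$ | $4$ and $5$ |
|---|---|---|---|
| number of classes | $q^{18}$ | $q^{32}$ | $q^{42}$ |

By 3.2.1, every Hecke eigensystem on the spaces of 2.4.1 gives an infinite family of pairwise non-isomorphic, weakly congruent automorphic representations of $G$.
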